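# Metric attractors of unimodal maps of class $C^2$ and of critical order above two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the classification of measure theoretic attractors to $C^3$ unimodal maps of critical order $2\le\ell\le 2.1$ and to $C^2$ unimodal maps of critical order $2\le\ell\le 2.01$. The proof rests on a lower bound for the derivative along the critical orbit. This bound also gives the sharp rate of decay of geometry in the quadratic case.

## 1. Introduction

### 1.1. Statement of results

Milnor asked whether the attractors seen by Lebesgue typical points agree with those seen by topologically typical points. For unimodal maps the obstruction is a *wild attractor*. This is a Cantor set which is the $\omega$-limit set of a set of points of positive measure, although the map is not infinitely renormalizable.

For a quadratic critical point, wild attractors were excluded in [Ly], [GSS2] under negative Schwarzian derivative, and by Graczyk, Sands and Świątek [GSS] for all $C^3$ maps. Shen [Sh] treated $C^3$ maps of order $1<\ell\le2$. Li and Shen [LS] reached $\ell\le 2+\epsilon$ for some small $\epsilon>0$, and this is still the best general result; see the account in [Ji]. To our knowledge, no value of $\epsilon$ was known, and the $C^2$ case was open even for $\ell=2$. Wild attractors do exist for large $\ell$ [BKNS]. For the Fibonacci renormalization cycle, computer-assisted estimates exclude one at $\ell=3.8$ and find one at $\ell=5.1$ [DG].

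*Classification of metric dynamics.* Let $f:I\to I$ be unimodal with critical point $\zeta$ and $f(\partial I)\subset\partial I$. We call $f$ a $C^r$ *map of order* $\ell$ if it is $C^r$ away from $\zeta$ and $f=f(\zeta)\pm|\phi|^\ell$ near $\zeta$, with $\phi$ a $C^r$ diffeomorphism. Restrictive intervals, transitive cycles of intervals and solenoids are defined as in [GSS].

**Theorem 1.** *Let $f$ be a unimodal map of order $\ell$. Assume that either*

*(i) $f$ is $C^3$ and $2\le\ell\le2.1$, or*

*(ii) $f$ is $C^2$ and $2\le\ell\le2.01$.*

*Then for Lebesgue almost every $x$, the set $\omega(x)$ is a nonrepelling periodic orbit, a transitive cycle of intervals, or a Cantor set of solenoid type. In particular, $f$ has no wild attractor.*

Together with [Sh], this covers all $C^3$ maps with $1<\ell\le2.1$. The two constants reflect our estimates and are not claimed to be optimal.

*Decay of geometry.* Until the last proof of the paper, $\zeta$ is recurrent and nonperiodic, and $f$ has finitely many restrictive intervals. We choose $C^r$ coordinates with $\zeta=0$ and $f(x)=f(0)\pm|x|^\ell$ near $0$, and write $B(a)=(-a,a)$.

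An open interval is *nice* if the orbit of its boundary avoids it. Start with a small symmetric nice interval $U_0$ whose closure contains no restrictive interval. Given $T^0=U_n$, let $T^{j+1}$ be the return domain of $T^j$ containing $0$, and let $G:T^1\to T^0$ be the first return map. Let $k\ge1$ be least with $G(0)\notin T^k$; it exists because there is no restrictive interval. Put $U_{n+1}=T^k$, and write
$$U_n=B(a_n),\qquad T^1=B(b_n),\qquad \lambda_n=a_{n+1}/a_n .$$

**Theorem 2.** *Let $\ell=2$. If $f$ is $C^3$, then $\lambda_n^2\lambda_{n-1}\le C\,2^{-n}$ for some $C=C(f,U_0)$. If $f$ is $C^2$, then $\lambda_n\to0$.*

The first bound is sharp, since $\lambda_n\asymp2^{-n/3}$ for the Fibonacci map [LM]. Exponential decay was known in the $C^3$ case [Ly], [GSS2], [Sh], and sharp rates for special combinatorics appear in [GŚ].

Several of our tools are borrowed.

- Quantities which grow along the nest come from [LM], [Ly] and [Sh].
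- The cuts of §3 are the cutting and co-cutting times of the extended Hofbauer tower; see [Br].
- The full branches of §1.2 are as in [Ly] and [Ma].
- The comparison of inward and outward motion in §5 follows [BKNS] and [AL].
- Lemma 2.1 is a variant of the conjugation in [GSS].

The new points are the count in Proposition 1 and the treatment of the $C^2$ errors.

*A priori bounds.* For $T=(\alpha,\beta)$, let
$$\rho_T(x)=\frac1{x-\alpha}+\frac1{\beta-x},\qquad h_T(J)=\int_J\rho_T .$$
Diffeomorphisms with Schwarzian derivative $\le0$ expand this hyperbolic metric. We use three known facts.

**Fact 1** ([Ma]; [SV, Theorem A] for $C^2$ maps). *There is $\kappa<1$ with $\lambda_n\le b_n/a_n\le\kappa$ for all $n\ge1$.*

**Fact 2** ([GSS], Lemmas 2.3, 3.2, 3.3 and Proposition 1). *Let $f$ be $C^2$ with nonperiodic critical point. There is a continuous increasing $\sigma$ with $\sigma(0)=0$ such that the following hold.*

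*(a) There are arbitrarily small symmetric nice intervals $Y\ni0$. The lengths of their entry domains tend to $0$ uniformly with $|Y|$.*

*(b) If $f$ is a diffeomorphism on $T\ni x$, then*
$$|f'(x)|\,\rho_{f(T)}(f(x))\ge\rho_T(x)\,e^{-\sigma(|T|)\operatorname{dist}(x,\partial T)}.$$

*(c) Let $f^t$ be a diffeomorphism on $T\supset J$, and let both components of $f^t(T\setminus J)$ have length at least $|f^t(J)|/\nu$. Then the distortion of $f^t$ on $J$ is at most*
$$(1+\nu)^2\exp\Big(\sigma\big(\max_{i<t}|f^i(T)|\big)\sum_{i<t}|f^i(J)|\Big).$$

**Fact 3** ([Ko]; [GSS, §3]). *Let $f$ be $C^3$. There are a constant $K_0$ and arbitrarily small nice intervals $Y\ni0$ with the following property. Every first entry branch $f^t:J\to Y$ with $J\cap Y=\emptyset$ satisfies $|Df^t|\ge|Y|/(K_0|J|)$ and $S(f^t)\le\delta(Y)/|J|^2$, where $\delta(Y)\to0$ as $|Y|\to0$.*

### 1.2. Full branches

Fix $n$ and let $0\le j<k$. Then $G^j$ maps each component of $T^j\setminus\overline{T^{j+1}}$ diffeomorphically onto a component of $T^0\setminus\overline{T^1}$. Following it by a noncentral branch of the first return map to $T^0$ gives a *full branch of level $n$*.

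A full branch maps an interval in $U_n\setminus U_{n+1}$ diffeomorphically onto $U_n$, and the earlier iterates of this interval avoid $U_{n+1}$. An orbit which enters $U_{n+1}$ first enters $U_n$ and then follows full branches until it lands in $U_{n+1}$. This has two consequences.

- Every first entry branch of $U_{n+1}$ with domain outside $U_{n+1}$ extends to a diffeomorphism onto $U_n$.
- The first return of $0$ to $U_{n+1}$ is $G$ followed by full branches. Pulling $U_n$ back along it gives an interval $B(\gamma_{n+1})$. Since $G(0)$ lies in a full branch inside $T^{k-1}$, we have $b_{n+1}<\gamma_{n+1}\le a_{n+1}$.

## 2. Distortion estimates

Take a small nice interval $Y\ni0$, given by Fact 3 in case (i) and by Fact 2(a) in case (ii). Discard the terms of the nest not contained in $Y$.

Write the first return map to $Y$ as $R=E\circ P$. Here $P$ is $f|_Y$ and $E$ is the first entry map into $Y$, both expressed in an affine coordinate $u$ which vanishes at $f(0)$. In case (ii) we take $P(x)=|x|^\ell$. In case (i) we change the coordinate on $Y$.

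**Lemma 2.1.** *In case (i), if $Y$ is small, there is an odd analytic coordinate on $Y$ in which $SE<0$ and $P(x)=\theta(|x|^\ell)$. Here $S\theta\le0$ on $(0,1)$, $\theta(v)\ge v$, and $\theta(v)/v\to1$ as $v\to0$.*

*Proof.* Rescale so that $|Y|=1$, and use the coordinate $\chi(x)=x/\sqrt{1+x^2}$. On $[-1,1]$ we have
$$S\chi=-\frac{3+\frac32x^2}{(1+x^2)^2}\le-1.$$
By Fact 3, the entry branches then have Schwarzian derivative at most $(\delta(Y)-K_0^{-2})/|J|^2<0$.

In the new coordinate $P(x)=(x^2/(1-x^2))^{\ell/2}$. Thus $\theta\circ p=p\circ m$, where $p(y)=y^{\ell/2}$ and $m(y)=y/(1-y)$. We have $Sp=-c/y^2$ with $c\ge0$, so
$$S(\theta\circ p)=-\frac{c}{y^2(1-y)^2}\le Sp.$$
Hence $S\theta\le0$. ∎

From now on case (i) is studied in this coordinate. Discarding more terms of the nest, we have in both cases
$$|x|^\ell\le P(x)\le1.001\,|x|^\ell\quad\text{on }U_0 .$$
An *entry branch* of $U_n$ is a branch of the first entry map whose domain meets $f(Y)$, written in the coordinate $u$.

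**Lemma 2.2.** *Let $F$ be an entry branch of $U_n$, $n\geq 1$, and let $u$ lie in its domain. Suppose that $F$ extends to an interval $T\ni u$ as a diffeomorphism into $Y$. Then*
$$\rho_T(u)\le|F'(u)|\big(\rho_{F(T)}(F(u))+\varepsilon/a_n\big).\tag{2.1}$$
*In case (i), $\varepsilon=0$. In case (ii), $\varepsilon$ is independent of $n$ and tends to $0$ with $|Y|$.*

*Proof.* In case (i), $SF\le0$. Consider case (ii), with $F=f^t$. Since $\operatorname{dist}(x,\partial T)\le2/\rho_T(x)$, Fact 2(b) gives
$$|f'(x)|\,\rho_{f(T)}(f(x))\ge\rho_T(x)-2\sigma(|T|).$$
All iterates of $T$ are short, by Fact 2(a). Iterating, we obtain
$$|Df^t(u)|\,\rho_{f^t(T)}(f^t(u))\ge\rho_T(u)-\sigma_Y\sum_{i<t}|Df^i(u)|,\tag{2.2}$$
where $\sigma_Y\to0$ with $|Y|$. This holds for any iterate mapping $T$ diffeomorphically into $Y$.

The iterates of the domain of $F$ are pairwise disjoint, and $F$ extends onto $U_{n-1}$. By Facts 1 and 2(c), the maps $f^{t-i}$ have uniformly bounded distortion on these iterates. Therefore
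$$\sum_{i<t}|Df^i(u)|\le C|F'(u)|/a_n .\tag{2.3}$$
Take $\varepsilon=C\sigma_Y$. ∎

Let $D_n$ be the absolute value of the derivative at $u=0$ of the entry branch of $U_n$. Put $S_n=D_na_n^{\ell-1}$.

**Lemma 2.3.** *With $\lambda=\lambda_{n-1}$,*
$$\lambda_n^\ell\le\frac{2e^{2\varepsilon}}{S_n}\,\frac{1+\lambda}{1-\lambda},\tag{2.4}$$
$$\frac1{S_n}\le1.001\Big(\frac{2\lambda}{1-\lambda^2}+\varepsilon\Big),\tag{2.5}$$
$$\lambda_n^\ell\le\Big(\frac{b_n}{\gamma_n}\Big)^\ell\le1.001\Big(\frac{4\lambda}{(1+\lambda)^2}+2\varepsilon\Big).\tag{2.6}$$

*Proof.* Put $a=a_n$ and $A=a_{n-1}$. Let $H$ be the inverse of this entry branch, extended to $(-A,A)$. We may assume that $H$ increases. Then $H(v)=0$ for some $|v|<a$, and
$$H(a)=P(b_n),\qquad H(A)=P(\gamma_n).$$
By (2.1), $H$ increases the hyperbolic length of $(v,a)$, measured in any larger subinterval of $(-A,A)$, by at most $2\varepsilon$.

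Measure it in $(v-\delta,A)$ and let $\delta\to0$. This gives
$$H(a)\le e^{2\varepsilon}H'(v)\frac{(a-v)(A-v)}{A-a},$$
which implies (2.4). Measuring it in $(-A,A)$ gives
$$1-\frac{H(a)}{H(A)}\ge e^{-2\varepsilon}\Big(\frac{1-\lambda}{1+\lambda}\Big)^2,$$
which implies (2.6). For (2.5), apply (2.1) at $u=0$ with $T=H((-A,A))$, noting that $\rho_T(0)\ge1/P(a)$. ∎

## 3. The derivative along the critical orbit

Put $c_s=R^s(0)$ and $F_s=E\circ(P\circ E)^{s-1}$, so that $F_s(0)=c_s$. Let $Q_s\ni0$ be the maximal open interval on which $F_s$ is a diffeomorphism, and let $V_s=F_s(Q_s)$.

Call $s$ a *cut* if $0\in V_s$. For a cut, let $N_s$ be the component of $V_s\setminus\{c_s\}$ containing $0$. Put $N_0=Y$.

**Lemma 3.1.** *For each cut $s$ we have $V_s=N_{\pi(s)}$, where $\pi(s)<s$ is $0$ or a cut.*

*Proof.* An endpoint of $V_s$ either lies in $\partial Y$, or equals $c_i$ for some $0<i<s$ such that $F_{s-i}$ vanishes at the corresponding end of $Q_s$. If $V_s\ne Y$, take the largest such $i$.

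Then $P\circ F_{s-i}$ maps $Q_s$ onto an interval $(0,u)\subset Q_i$, and $F_i((0,u))=V_s$. At the end $u$, either $F_i$ tends to $\partial Y$, or $F_{i-j}$ tends to $0$ for some $0<j<i$. So $u$ is an endpoint of $Q_i$. Hence $V_s$ is a component of $V_i\setminus\{c_i\}$, and it contains $0$. ∎

Define
$$\varphi(t)=\frac{\ell(1-t)}{1-t^\ell}\quad(0<t<1),\qquad\varphi(1)=1.$$
The function $y\mapsto\log\varphi(e^{-y})$ is concave, increasing, and vanishes at $0$. Hence $\varphi(t)\varphi(t')\ge\varphi(tt')$. Since $\ell\ge2$, the function $(1+t)\varphi(t)$ is nonincreasing, and so it is at least $2$.

For an interval $N\ni0$, let $\mu(N)\ge\nu(N)$ be the reciprocals of the distances from $0$ to its endpoints. For a cut $s$, let $\beta_s$ be the distance from $0$ to the endpoint of $V_s$ on the side of $c_s$. Put $t_s=|c_s|/\beta_s$ and
$$\Gamma_s=\varphi(t_s)\,\frac{\mu(N_s)+\nu(N_s)}{\mu(V_s)+\nu(V_s)}\ge1,\qquad\Psi(s)=\frac{\ell\,|F_s'(0)|}{|c_s|(1-t_s^\ell)} .$$
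Direct calculation gives
$$\Psi(s)=\Gamma_s|F_s'(0)|\,\rho_{V_s}(c_s)=|F'_s(0)|\,\ell|c_s|^{\ell-1}\rho_{(0,\beta_s^\ell)}(|c_s|^\ell).\tag{3.1}$$

Let $s_n$ be the first return time of $0$ to $U_n$ under $R$, and let $w_n=|c_{s_n}|$. By §1.2, $s_n$ is a cut, and
$$V_{s_n}\supset U_{n-1},\qquad a_{n+1}\le w_n<a_n,\qquad t_{s_n}\le\lambda_{n-1}.$$
Write $\Psi_n=\Psi(s_n)$. Let $\Gamma^{(n)}$ be the product of $\Gamma_s$ over the cuts $s_n<s\le s_{n+1}$.

**Lemma 3.2.** $\Psi_{n+1}\ge\Gamma^{(n)}(\Psi_n-\varepsilon\Psi_{n+1})$.

*Proof.* Let $s<s'$ be consecutive cuts. The dynamics carries a subinterval of $(0,\beta_s^\ell)$ diffeomorphically onto $V_{s'}$, and takes $|c_s|^\ell$ to $c_{s'}$. In case (i) this map has Schwarzian derivative $\le0$, so (3.1) gives $\Psi(s')\ge\Gamma_{s'}\Psi(s)$.

In case (ii), (2.2) gives $\Psi(s')\ge\Gamma_{s'}(\Psi(s)-e_s)$. Here $e_s$ is $\sigma_Y$ times the sum of $|Df^i(f(0))|$ over the corresponding part of the orbit. The orbit from $P(c_{s_n})$ to $c_{s_{n+1}}$ follows an entry branch of $U_{n+1}$. By (2.3), the errors $e_s$ along it add up to at most $\varepsilon D_{n+1}/a_{n+1}\le\varepsilon\Psi_{n+1}$. Since every $\Gamma_s\ge1$, the lemma follows. ∎

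The next estimate is the core of the paper. It says that the cuts cross every scale twice, and that each level contributes a further factor $\varphi$.

**Proposition 1.** *Let $p<q$. Put $r_{p-1}=a_p$, and $r_j=w_j$ for $j\ge p$. Then*
$$\prod_{j=p}^{q-1}\Gamma^{(j)}\ge\frac{r_{p-1}r_p}{4\,r_{q-1}r_q}\prod_{j=p}^{q-1}\varphi(\tau_j),\qquad\tau_j:=\frac{r_{j+1}}{r_{j-1}}\le\lambda_j .$$

*Proof.* **One cut.** Write $\mu,\nu$ for the values at $V_s$, and $\mu',\nu'$ for those at $N_s$. Put $\delta=(\mu'+\nu')/(\mu'+\nu)$. We claim that
$$\Gamma_s\ge\varphi(\mu/\mu')\;\frac{\mu'+\nu}{\mu+\nu}\;\delta^2 .\tag{3.2}$$
This is equivalent to $\varphi(t)\ge\varphi(\mu/\mu')\,\delta$, where $t=t_s$. One reciprocal distance, say $A$, is unchanged by the cut. The other grows from $B$ to $B/t$. There are three cases.

- If $A\le B$, then $\mu/\mu'=t$ and $\delta=1$.
- If $B<A\le B/t$, then $t'=\mu/\mu'>t$ and $\delta=(1+t')/(1+t)$. The claim follows because $(1+t)\varphi(t)$ is nonincreasing.
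- If $A>B/t$, then $\mu=\mu'$ and $\delta\le2/(1+t)\le\varphi(t)$.

**Disjoint chains.** For $j=p+1,\dots,q$ in turn, follow the sequence $s_j,\pi(s_j),\pi^2(s_j),\dots$. Stop at the first term $e$ which is at most $s_p$ or belongs to an earlier chain. The terms before $e$ form the chain $\mathcal P_j$. These chains are disjoint sets of cuts in $(s_p,s_q]$. Let $\mathcal P$ be their union.

We have $\mu(N_{s_j})=1/r_j$, and we claim that $\mu(N_e)\le1/r_{j-2}$. First note that $N_e\supset V_{s_j}\supset U_{j-1}$. This proves the claim for $j=p+1$, and it shows that $e\ne s_{j-1}$. For $j\ge p+2$ there are three possibilities.

- If $e\le s_p$, both ends of $N_e$ are at distance at least $w_p\ge w_{j-2}$ from $0$.
- If $e=s_i$ with $p<i\le j-2$, then $\mu(N_e)=1/w_i$.
- If $e\in\mathcal P_i\setminus\{s_i\}$ with $i<j$, then $N_e\supset U_{i-1}\supset U_{j-2}$.

The claim follows. Thus along $\mathcal P_j$ the value of $\mu$ crosses all of $[1/r_{j-2},1/r_j]$. In particular, the factors $\varphi(\mu/\mu')$ along $\mathcal P_j$ have product at least $\varphi(\tau_{j-1})$.

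**The remaining factors.** Put
$$I_1=\sum_{s\in\mathcal P}\int_\mu^{\mu'}\frac{dx}{x+\nu},\qquad I_2=\sum_{s\in\mathcal P}\int_\nu^{\nu'}\frac{dy}{\mu'+y}.$$
By (3.2), it remains to prove
$$I_1+2I_2\ge\log\frac{r_{p-1}r_p}{4r_{q-1}r_q}.\tag{3.3}$$

If $e\le s_p$, then $N_e$ has at most one endpoint in $U_p$, so $\nu(N_e)\le1/a_p$. Define the nondecreasing step function
$$g(x)=\max\big(\{1/a_p\}\cup\{\nu(N_s):s\in\mathcal P,\ \mu(N_s)\le x\}\big).$$
For $s\in\mathcal P$, either $\pi(s)\in\mathcal P$ or $\pi(s)\le s_p$. So $\nu(V_s)\le g(x)$ whenever $x\ge\mu(V_s)$. Summing over the chains gives
$$I_1\ge\Big(\int_{1/r_{p-1}}^{1/r_{q-1}}+\int_{1/r_p}^{1/r_q}\Big)\frac{dx}{x+g(x)} .\tag{3.4}$$

Next, suppose that $1/a_p<y<g(x)$. Take $s\in\mathcal P$ with $\mu(N_s)\le x$ and $\nu(N_s)>y$. Iterating $\pi$, we find a cut in $\mathcal P$ with $\nu\le y<\nu'$ and $\mu'\le x$. So the total integrand of $I_2$ at height $y$ is at least $1/(x+y)$.

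For $1/a_p\le x_0<x_1$, integrate $(dx+dy)/(x+y)$ along the staircase which rises from $(x_0,1/a_p)$ to the graph of $g$ and follows it to $(x_1,g(x_1))$. The vertical segments contribute at most $I_2$. Hence
$$\log\frac{x_1}{2x_0}\le\int_{x_0}^{x_1}\frac{dx}{x+g(x)}+I_2 .$$
Applying this to both integrals in (3.4) proves (3.3). ∎

## 4. Decay of geometry

Suppose that $\Psi_{j+1}\ge\xi\,\Gamma^{(j)}\Psi_j$ for $p\le j<q$. We have
$$\Psi_p\ge\frac{\ell D_p}{w_p},\qquad\Psi_q\le\frac{\ell D_q}{w_q(1-\lambda_{q-1}^2)}.$$
So Proposition 1 gives
$$D_qw_{q-1}\ge\tfrac14(1-\lambda_{q-1}^2)\,D_pa_p\prod_{j=p}^{q-1}\xi\varphi(\tau_j).$$
Inserting this in (2.4), we obtain
$$\lambda_q^\ell\le\frac{8e^{2\varepsilon}}{(1-\lambda_{q-1})^2S_p}\cdot\frac{w_{q-1}}{a_q}\cdot\prod_{j=p}^{q-1}\frac1{\xi\,\varphi(\tau_j)\,\lambda_j^{\ell-2}} .\tag{4.1}$$
By (2.4), this also holds for $q=p$. Note that $1\le w_{q-1}/a_q\le1/\lambda_{q-1}$.

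Put $\lambda_*=1/1600$ in case (i) and $\lambda_*=10^{-30}$ in case (ii). In both cases
$$\ell(1-\lambda_*)\lambda_*^{\ell-2}>1.$$
Indeed, the left side decreases in $\ell$, and $1600^{0.1}<2.092$ and $10^{0.3}<1.996$. By concavity there is $\eta>0$ with
$$\varphi(\lambda)\lambda^{\ell-2}\ge1+\eta\qquad(\lambda_*\le\lambda\le\kappa).$$
Call the level $n$ *deep* if $\lambda_n\le\lambda_*$.

In case (i), (4.1) always holds with $\xi=1$. In case (ii), (2.5) bounds $S_j$ from below, and (2.4) bounds it from above when $j$ is not deep. So if neither $j$ nor $j+1$ is deep, then $\Psi_{j+1}\le M\Psi_j$, where $M$ depends only on $\kappa$ and $\lambda_*$. By Lemma 3.2, (4.1) then holds with $\xi=1-\varepsilon M$ whenever none of $p,\dots,q$ is deep. We choose $Y$ so small that $\varepsilon\le\lambda_*$ and $\xi(1+\eta)>1$.

In both cases there are infinitely many deep levels. Otherwise (4.1) would give $\lambda_q\to0$, a contradiction.

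**Proposition 2.** *In case (ii), $\lambda_n\le\lambda_*^{1/5}$ and $\gamma_n/b_n\ge400$ for all large $n$.*

*Proof.* We use induction, starting at a deep level. Suppose that $\lambda_{q-1}\le\lambda_*^{1/5}$ and that $q$ is not deep. Let $p-1$ be the last deep level before $q$.

By (2.5), $1/S_p\le3.01\lambda_*$. So (4.1) gives $\lambda_q^\ell\lambda_{q-1}\le25\lambda_*$. Use this if $\lambda_{q-1}\ge\lambda_*^{1/2}$, and use (2.6) otherwise. Either way,
$$\lambda_q^\ell\le25\lambda_*^{1/2}\le\lambda_*^{\ell/5}.$$
The bound on $\gamma_n/b_n$ now follows from (2.6). ∎

**Proposition 3.** *In case (i), $\gamma_n/b_n>1$ for all $n$, and $\prod_{j\le n}(\gamma_j/b_j-1)\to\infty$.*

*Proof.* The first assertion was noted in §1.2.

**Bounds at every level.** Let $q$ come after some deep level, and let $p-1$ be the last deep level before $q$. By (2.5), $8/S_p\le1/99$. So (4.1) gives
$$\lambda_q^\ell\le\frac{w_{q-1}/a_q}{99(1-\lambda_{q-1})^2}\le\frac1{99\,\lambda_{q-1}(1-\lambda_{q-1})^2}.\tag{4.2}$$
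Suppose that $\lambda_{q-1}\le0.47$. Use (2.6) if $\lambda_{q-1}\le0.056$, and (4.2) otherwise. Either way, $\lambda_q^\ell<0.203<0.47^{2.1}$. By induction, $\lambda_q\le0.47$ for all large $q$.

Two more bounds follow from (4.2). First, if $\lambda_{q-1}\ge0.15$, then $\lambda_q^\ell<0.094<3^{-2.1}$. Thus
$$\lambda_q>1/3\ \Longrightarrow\ \lambda_{q-1}<0.15.\tag{4.3}$$
Second,
$$\Big(\frac{w_{q+1}}{w_{q-1}}\Big)^\ell\le\lambda_q^\ell\Big(\frac{a_q}{w_{q-1}}\Big)^\ell\le\frac1{99\cdot0.53^2}<0.21^{2.1}.$$
Hence $\varphi(w_{q+1}/w_{q-1})\ge\varphi(0.21)\ge0.82\,\ell$.

**A bound on average.** Now use (4.1) with $p$ fixed. It gives
$$a_{q+1}^\ell\le Ca_qa_{q-1}(0.82\,\ell)^{-q}.$$
Let $L=\liminf n^{-1}\log(1/a_n)$. Either $L=\infty$ or $\ell L\ge2L+\log(0.82\,\ell)$. The function $\log(0.82\,\ell)/(\ell-2)$ decreases on $(2,2.1]$, so
$$L\ge10\log1.722>5.4.$$

**The product.** By (2.6), for large $n$,
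$$\frac{\gamma_n}{b_n}-1\ge\lambda_{n-1}^{-1/2.1}\,m(\lambda_{n-1}),\qquad m(\lambda)=\Big(\frac{(1+\lambda)^2}{4.004}\Big)^{1/2.1}-\lambda^{1/2.1}.$$
The function $m$ decreases on $(0,0.47]$, and
$$m(0.15)>0.18,\qquad m(1/3)>0.086,\qquad m(0.47)>0.047.$$
Pair each level having $\lambda_q>1/3$ with the preceding level. By (4.3) these pairs are disjoint, and each contributes at least $0.18\cdot0.047>0.086^2$ to $\prod m(\lambda_j)$. Every other level contributes at least $0.086$. The product in the statement is therefore at least $c\,(0.086\,e^{5.4/2.1})^n\ge c\,(1.1)^n$. ∎

*Proof of Theorem 2.* For $\ell=2$ we have $\varphi(t)=2/(1+t)$. In the $C^3$ case, (4.1) with $p$ fixed gives
$$\lambda_q^2\lambda_{q-1}\le C\prod_{j<q}\frac{1+\lambda_j}2 .$$
The right side decays exponentially, by Fact 1. Since $\lambda_q^2\le5\lambda_{q-1}$ by (2.6), so does $\lambda_q$. Hence $\prod(1+\lambda_j)<\infty$, and the bound follows. Our changes of coordinates alter each $\lambda_q$ by a bounded factor.

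In the $C^2$ case with $\ell=2$, the proof of Proposition 2 works for every $\lambda_*\le10^{-30}$. ∎

## 5. Attractors

*Branches.* We use two families of diffeomorphisms onto $U_n$.

- An *entering branch* is the first entry into $U_n$ from $Y$, followed by any number of full branches of level $n$. On $U_n$ itself the first entry is the identity.
- An *outgoing branch* starts in $\{b_{n+1}<|x|<\gamma_{n+1}\}$. It applies $R^{s_{n+1}}$, which maps this set into $U_n\setminus U_{n+1}$, and then at least one full branch of level $n$.

In both families the intermediate iterates avoid $U_{n+1}$. We denote the inverse of a branch by $\psi$. Define a constant $K$ and sets $\Omega_n\subset A_n$ as follows.

- In case (i): $K=1$ and $\Omega_n=A_n=\{b_n<|x|<\gamma_n\}$.
- In case (ii): $K=10$, $A_n=\{b_n<|x|<\gamma_n/2\}$ and $\Omega_n=\{b_n<|x|<\gamma_n/11\}$.

**Lemma 5.1.** *Let $n$ be large. For every branch and every symmetric measurable $X\subset A_n$,*
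$$\frac{|\psi(X)|}{|\psi(U_{n+1})|}\ge\frac{|X|}{K|U_{n+1}|}.$$
*If the branch is outgoing and $\psi(U_{n+1})$ meets $\Omega_{n+1}$, then $\psi(A_n)\subset A_{n+1}$.*

*Proof.* In case (i), $S\psi\ge0$, so $|\psi'|^{-1/2}$ is concave and $|\psi'|$ is convex. Hence $|\psi'(y)|+|\psi'(-y)|$ is nondecreasing in $|y|$, which gives the first claim. The second is immediate.

In case (ii), write $T=U_n=B(a)$. Pull a compact interval $J\subset T$ back by one full branch. Its successive preimages $J_0,\dots,J_j$ in $T$ lie in components $W_i$ of $T^i\setminus\overline{T^{i+1}}$. By (2.1),
$$h_{W_0}(J_0)\le h_T(J)+\varepsilon|J|/a,\qquad h_{W_{i+1}}(J_{i+1})\le h_{W_i}(J_i)+\varepsilon|J_i|/a .$$
We also have $|J|\le ah_T(J)/2$, $|J_i|\le|W_i|h_{W_i}(J_i)/4$ and $\sum|W_i|\le a$. It follows that
$$h_{W_i}(J_i)\le e^\varepsilon h_T(J),\qquad\Sigma:=|J|+\sum_{i<j}|J_i|\le a\,h_T(J).$$

Put $\Lambda(J)=h_T(J)+|J|/(2a)$. We claim that
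$$\Lambda(J_j)\le\Lambda(J)-\Sigma/(4a).\tag{5.1}$$
If $j=0$, this follows from $\rho_{(0,a)}\ge\rho_T+1/(2a)$ on $(0,a)$. If $j\ge1$, then $J_j\subset B(a/400)$ by Proposition 2. There $\rho_T\le\rho_{W_j}/200$, so $\Lambda(J_j)\le h_T(J)/2$, and (5.1) follows again.

Every branch in the lemma is one initial step into $U_n$ followed by full branches. Pull back $J=B(a/2)$ along it, and note that $h_T(J)=\log9$. By (5.1), the lengths at all visits to $T$ after the start add up to at most $13a$.

Entry branches have bounded distortion and disjoint iterates. So the lengths of all the $f$-iterates of $\psi(J)$ have uniformly bounded sum. For small $Y$, Fact 2(c) then bounds the distortion of $\psi$ on $J$ by $10$. This proves the first claim.

By (2.1), the length of $\psi(J)$ in the hyperbolic metric of $\psi(T)$ is at most $\log9+13\varepsilon<\log10$. For an outgoing branch, $\psi(T)$ lies in one half of $B(\gamma_{n+1})$. In that half, the points at distance $\gamma_{n+1}/11$ and $\gamma_{n+1}/2$ from $0$ are $\log10$ apart. This proves the second claim. ∎

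*Orbits which accumulate at the critical point.* Fix $N$ so large that the preceding results hold for $n\ge N$. Put
$$q_n=|\Omega_n|/(2b_n),\qquad\Pi_n=\prod_{j=N}^n(q_j/K).$$
In case (i), $q_n=\gamma_n/b_n-1$. In case (ii), $q_n\ge400/11-1>K$. By Propositions 2 and 3, $\Pi_n\to\infty$.

**Proposition 4.** *For almost every $x$ with $0\in\omega(x)$, we have $\omega(x)\supset A_N$.*

*Proof.* It suffices to fix an open interval $\Delta\subset A_N$ and show that almost every such $x\in Y$ visits $\Delta$. By Fact 2(a), we may shrink $\Delta$ so that its endpoints never enter $U_m$, for some $m>N$. Then an interval which some iterate maps into $U_m$ is either contained in $\Delta$ or disjoint from it.

Let $X_n$ be the set of points of $A_n$ which do not return to $U_n$ before visiting $\Delta$. This includes the points which never return. Put $O_n=|X_n|/|U_{n+1}|$.

Every $O_n$ with $n\ge N$ is positive. Indeed, $X_N\supset\Delta$. If no point of $\Omega_{n+1}$ returns to $U_{n+1}$, then $X_{n+1}\supset\Omega_{n+1}$. Otherwise Lemma 5.1 gives an outgoing branch with $\psi(X_n)\subset X_{n+1}$.

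Now let $n\ge m$, so that $X_n$ is symmetric. Call a branch *live* if the iterates of its domain avoid $\Delta$ before the final time. Within either family, the sets $\psi(X_n)$ of live branches are pairwise disjoint. To see this, note that if two domains meet, one branch continues the other through a full branch. The points of that full branch return to $U_n$ without visiting $\Delta$, so they are not in $X_n$.

Consider the live outgoing branches for which $\psi(U_{n+1})$ meets $\Omega_{n+1}$. Let $z$ be the measure of the union of these sets $\psi(U_{n+1})$. The rest of $\Omega_{n+1}$ lies in $X_{n+1}$, and so do the corresponding sets $\psi(X_n)$. By Lemma 5.1,
$$|X_{n+1}|\ge\max\big(|\Omega_{n+1}|-z,\ zO_n/K\big)\ge\frac{|\Omega_{n+1}|\,O_n}{K+O_n}.$$
Since $a_{n+2}\le b_{n+1}$, this gives $O_{n+1}\ge q_{n+1}O_n/(K+O_n)$. Therefore
$$\frac{\Pi_{n+1}}{O_{n+1}}\le\frac{\Pi_n}{O_n}+\Pi_n,\qquad\text{and so}\qquad O_n\ge\frac{\Pi_n}{C+\sum_{j<n}\Pi_j}.$$
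As $\sum\Pi_j=\infty$, it follows that $\sum O_n=\infty$.

Finally, let $Z_n$ be the set of points of $Y$ which enter $U_n$ before visiting $\Delta$. The set $Z_{n+1}$ is covered by the sets $\psi(U_{n+1})$ of the live entering branches. The corresponding sets $\psi(X_n)$ are disjoint and lie in $Z_n\setminus Z_{n+1}$. By Lemma 5.1,
$$|Z_n|\ge(1+O_n/K)\,|Z_{n+1}|.$$
Hence $|Z_n|\to0$. A point of $Y$ which accumulates at $0$ and never visits $\Delta$ lies in every $Z_n$, so these points form a null set. ∎

*Proof of Theorem 1.* We drop the standing assumptions on $\zeta$. By Mañé's theorem, in the $C^2$ form of [GSS, Corollary 4], almost every $x$ satisfies one of two alternatives: $\omega(x)$ is a nonrepelling periodic orbit, or $\zeta\in\omega(x)$. Assume the second.

If $\zeta$ is periodic, then $\omega(x)$ is its superattracting orbit. If $f$ is infinitely renormalizable, then $\omega(x)$ is the solenoid, because $f$ has no wandering intervals [MS].

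In the remaining cases we claim that $\omega(x)$ contains an interval for almost every such $x$. If $\zeta$ is recurrent, this is Proposition 4.

If $\zeta$ is not recurrent, use the coordinates of case (ii). Choose a small $Y$ which the orbit of $f(0)$ avoids, and a nice $T=B(a)$ with $B(2a)\subset Y$. All entry branches of $T$ extend onto $Y$, and all return branches are full branches with $j=0$. The proofs of Lemmas 2.2 and 5.1 in case (ii) then apply for any $\ell\ge2$. So all compositions of return branches have distortion at most $10$ over $B(a/2)$.

Let $\Delta\subset B(a/2)$ be an open interval, and let $x\in T$ accumulate at $0$. Pull back $B(a/2)$ along each of the infinitely many visits of $x$ to it. The resulting intervals shrink to $x$, since there are no wandering intervals and $\omega(x)$ is not a periodic orbit. A definite proportion of each is mapped into $\Delta$. Thus $x$ is not a density point of the set of points which never visit $\Delta$. The claim follows from the Lebesgue density theorem.

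Finally, suppose that $\omega(x)$ contains an interval $J$. The orbit of $x$ visits $J$ infinitely often, so the closure of $\bigcup_if^i(J)$ is a finite union of intervals. This set equals $\omega(x)$ and contains a dense orbit. Its interior contains $\zeta$, since a cycle of intervals on which $f$ is monotone cannot be transitive. Hence $\omega(x)$ is a transitive cycle of intervals. ∎
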